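\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\diag}{\mathcal{D}}
\newcommand{\Rsec}{\mathcal{R}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\Do}{\mathsf{D}}
\newcommand{\Ran}{\mathsf{R}}
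\newcommand{\angH}{\omega_{H^\infty}}
\newcommand{\angR}{\omega_{\mathcal R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bp}{\bar p}
\newcommand{\bq}{\bar q}
\newcommand{\rad}[1]{\lVert #1\rVert_{\varepsilon}}
\newcommand{\Rad}[1]{\Big\lVert #1\Big\rVert_{\varepsilon}}

\begin{document}

\title[$H^\infty$-calculus for large one-sided couplings]{Bounded $H^\infty$-calculus for block operator matrices with large one-sided couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a diagonally dominant $2\times2$-block operator matrix whose diagonal part $\diag$ has a bounded $H^\infty$-calculus and satisfies $\|\diag x\|\eqsim\|\A x\|$. Agresti and Hussein proved that an $\Rsec$-sectorial $\A$ inherits the calculus if the space is reflexive with non-trivial type and the coupling is bounded on fractional domains of both positive and negative order. We show that either one of the two mapping conditions suffices, in every Banach space and for couplings of any size. The mapping condition can be weakened to a Dini condition, which is optimal, and the diagonal entries may have different orders. We also give a necessary and sufficient condition in terms of a triangular factorization of $\A\diag^{-1}$. The proofs rest on a transference theorem which uses only half of the estimates required in the comparison theorems of Kalton, Kunstmann and Weis.
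\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We consider coupled evolution equations
\[
\partial_t x+\A x=f,\quad x(0)=x_0,\qquad
\A=\begin{bmatrix}A&B\\ C&D\end{bmatrix},\qquad
\diag=\begin{bmatrix}A&0\\0&D\end{bmatrix},
\]
in a product $X=X_1\times X_2$ of Banach spaces. The matrix is diagonally dominant in the sense that $\Do(\A)=\Do(\diag)$ and $\|\A x\|\eqsim\|\diag x\|$. Assuming that $A$ and $D$ have a bounded $H^\infty$-calculus, we ask when $\A$ has one.

Agresti and Hussein characterized the $\Rsec$-sectoriality of $\A$ in \cite[Theorem 4.1]{AH}. Their results on the $H^\infty$-calculus involve, for some $\delta\in(0,1)$, the conditions
\begin{align}
\|D^{\delta}Cx\|&\lesssim\|A^{1+\delta}x\|, & \|A^{\delta}By\|&\lesssim\|D^{1+\delta}y\|,\tag{$+$}\\
\|D^{-\delta}Cx\|&\lesssim\|A^{1-\delta}x\|, & \|A^{-\delta}By\|&\lesssim\|D^{1-\delta}y\|.\tag{$-$}
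\end{align}
By \cite[Theorem 5.4]{AH}, an $\Rsec$-sectorial $\A$ has a bounded $H^\infty$-calculus if \emph{both} conditions hold and $X$ is reflexive with non-trivial type. By \cite[Theorems 5.5 and 5.6]{AH}, \emph{one} condition is enough if the coupling is small. We prove that one condition is always enough, and we determine how far it can be weakened.

\subsection{An example}\label{ss:example}
Let $\Lambda=1-\Delta$ on $L^p(\R^d)$ with $p\in(1,\infty)$, let $0<a\le b$, and let $g,h$ be bounded H\"older continuous functions with $\inf|1-gh|>0$. Consider
\begin{equation}\label{eq:example}
\A=\begin{bmatrix}\Lambda^a&h\Lambda^b\\ g\Lambda^a&\Lambda^b\end{bmatrix},\qquad
\Do(\A)=H^{2a,p}(\R^d)\times H^{2b,p}(\R^d).
\end{equation}
For $a<b$ both $(+)$ and $(-)$ fail, even for non-zero constants $g$ and $h$; compare \cite[Example 5.3]{AH}. However, $B$ satisfies its half of $(+)$ and $C$ satisfies its half of $(-)$. It will follow that $\A$ has a bounded $H^\infty$-calculus if and only if it is $\Rsec$-sectorial, see Example~\ref{ex:orders}.

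\subsection{Bounded $H^\infty$-calculus for large couplings}
Our results are the following.
\begin{enumerate}[(i)]
\item If $(+)$ \emph{or} $(-)$ holds, then $\A$ has a bounded $H^\infty$-calculus if and only if it is almost $\Rsec$-sectorial. There is no assumption on $X$ or on the size of $B$ and $C$ (Theorem~\ref{t:block}).
\item For $\Rsec$-sectorial $\A$, the power $\delta$ can be replaced by a Dini condition. For instance, in place of $(-)$ it suffices that the $\Rsec$-bound $\mu(r)$ of the operators
\[
s(s+A)^{-1}B(t+D)^{-1},\qquad s(s+D)^{-1}C(t+A)^{-1}\qquad(t\ge rs>0)
\]
is finite for $r\geq1$ and satisfies $\int_2^\infty\mu(r)\frac{\dd r}{r\log r}<\infty$. Thus a decay like $(\log\log r)^{-1-\epsilon}$ suffices, whereas $(-)$ gives $r^{-\delta}$. The Dini condition is optimal, already in Hilbert spaces with $C=0$ and $B$ small (Theorem~\ref{t:sharp}).
\item The entries $B$ and $C$ may satisfy conditions of opposite signs, provided that the product $BD^{-1}CA^{-1}$ or $CA^{-1}BD^{-1}$, according to the case, satisfies one of the two. This admits $A$ and $D$ of different orders. The proviso cannot be dropped (Proposition~\ref{p:mixed}).
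\item Without any extra hypothesis, $\A$ has a bounded $H^\infty$-calculus if and only if it is almost $\Rsec$-sectorial and $\A\diag^{-1}=V^{-1}V'$ with invertible operators $V$ of type $(+)$ and $V'$ of type $(-)$ (Theorem~\ref{t:factor}).
\end{enumerate}

The proof of \cite[Theorem 5.4]{AH} applies Sneiberg's lemma to a scale of spaces which has $X$ as an interior point. Under one of the conditions $(\pm)$ alone, $X$ is an endpoint and that lemma is not available. We use a one-sided transference result instead, Theorem~\ref{t:transfer}. A special case reads as follows. If $T$ has a bounded $H^\infty$-calculus, $S$ is almost $\Rsec$-sectorial, and
\[
\|T^\gamma x\|\lesssim\|S^\gamma x\|\qquad\text{for one }\gamma\in(0,1)\text{ and one }\gamma\in(-1,0),
\]
then $S$ has a bounded $H^\infty$-calculus. The same is true if both inequalities are reversed.

\subsection{Literature on comparison and perturbation theorems}
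The comparison method is due to Kalton, Kunstmann and Weis \cite{KKW,KWerr}, who assume that the homogeneous fractional domains of $S$ and $T$ \emph{coincide} for two exponents. Kunstmann and Weis \cite{KW17} reformulated it in terms of the decay of products of Littlewood--Paley operators of $S$ and $T$, taken in both orders. The recent account by Kunstmann and Tolksdorf \cite[Section 3]{KT} likewise requires estimates in both directions. The last two papers also treat operators on different spaces, which we do not. One-sided hypotheses are known to suffice for \emph{small} perturbations, see \cite[Theorem 3.2]{DDHPV} and \cite{KKW}. Kalton \cite{Kalton} found a different class of large perturbations $(1+K)T$ that preserve the calculus. In Hilbert spaces it is described by the singular values of the compact operator $K$.

Several classical ideas enter our arguments. The randomization technique goes back to Kalton and Weis \cite{KW01}. Proposition~\ref{p:corners} was suggested by the fact that the symbol of a Fredholm Toeplitz operator, if it lies in $H^\infty+C$, is invertible in that algebra \cite{Douglas}. Theorem~\ref{t:factor} is in the spirit of the factorization along a chain of Gohberg and Krein \cite{GK}. The counterexample of McIntosh and Yagi \cite{MY}, which we refine in Section~\ref{s:optimal}, comes from the unboundedness of the triangular truncation of the Hilbert matrix; see also \cite{KP}. In Proposition~\ref{p:corners} we use this same logarithmic growth as a \emph{gain}. This is how we avoid geometric assumptions on $X$.

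Sections~\ref{s:prelim} and \ref{s:setting} contain the preliminaries and the setting. The results on block operator matrices are in Section~\ref{s:main}. They are deduced from the transference theorem of Section~\ref{s:transfer}, and their optimality is discussed in Section~\ref{s:optimal}.

\section{Almost $\Rsec$-sectoriality and the bounded $H^\infty$-calculus}\label{s:prelim}

\subsection{Notation}
All spaces are complex, and $\Sigma_\theta=\{z\neq0:|\arg z|<\theta\}$. As in \cite{AH}, sectorial operators have dense domain and dense range. We refer to \cite{Haase,HNVW} for the functional calculus and for fractional powers. The space $H_0^\infty(\Sigma_\theta)$ consists of the bounded holomorphic functions with power decay at $0$ and $\infty$. For a sectorial operator $T$, $t>0$ and $\gamma\in(0,1)$ we put
\[
p_t^T=t(t+T)^{-1},\qquad \bp_t^T=1-p_t^T=T(t+T)^{-1},\qquad \varphi_\gamma(z)=\frac{z^\gamma}{1+z}.
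\]
Then $p_t^T\to1$ strongly as $t\to\infty$, and $p_t^T\to0$ strongly as $t\to0$.

For a finite family of vectors we write
\[
\rad{(x_k)_k}=\E\Big\|\sum_k\varepsilon_kx_k\Big\|,
\]
where the $\varepsilon_k$ are independent random signs. This norm is invariant under changes of sign and does not increase when entries are deleted. The $\Rsec$-bound $\Rsec(\mathscr F)$ of a set of operators is the least $c$ such that $\rad{(F_kx_k)_k}\le c\rad{(x_k)_k}$ for all $F_k\in\mathscr F$ and all $x_k$. It is subadditive and submultiplicative. It at most doubles on passing to the strongly closed absolutely convex hull.

\subsection{Almost $\Rsec$-sectorial operators}
A sectorial operator $S$ is \emph{$\Rsec$-sectorial}, respectively \emph{almost $\Rsec$-sectorial}, if for some $\theta<\pi$ the set
\[
\{\lambda(\lambda-S)^{-1}:|\arg\lambda|\ge\theta\},\quad\text{respectively}\quad
\{\lambda S(\lambda-S)^{-2}:|\arg\lambda|\ge\theta\},
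\]
is $\Rsec$-bounded. The infima of such $\theta$ are denoted by $\angR(S)$ and $\omega_r(S)$. An $\Rsec$-sectorial operator is almost $\Rsec$-sectorial. In that case $\omega_r(S)=\angR(S)$, as one sees by integrating $\partial_\lambda[\lambda(\lambda-S)^{-1}]=-S(\lambda-S)^{-2}$ along circular arcs. We use the following known facts about an operator $T$ with a bounded $H^\infty$-calculus.
\begin{enumerate}[(F1)]
\item $T$ is almost $\Rsec$-sectorial and $\omega_r(T)\le\angH(T)$ \cite[Proposition 3.2]{KKW}.
\item If $X$ has property $(\Delta)$, for instance if $X$ is a UMD space, then $T$ is $\Rsec$-sectorial \cite{KW01}, \cite[Theorem 10.3.4]{HNVW}.
\item The completions of $(\Do(T^\gamma),\|T^\gamma\cdot\|)$, $\gamma\in\R$, form a complex interpolation scale \cite[Proposition 2.2]{KKW}. In particular, if $S$ also has a bounded $H^\infty$-calculus, $\Do(S)=\Do(T)$ and $\|Sx\|\eqsim\|Tx\|$, then $\Do(S^{1/2})=\Do(T^{1/2})$ and $\|S^{1/2}x\|\eqsim\|T^{1/2}x\|$; see also \cite[Proposition 5.9]{AH}.
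\end{enumerate}
The next two lemmas are standard, compare \cite[Lemma 3.3]{KKW} and \cite{KW01}. We prove them in the form in which they are needed.

\begin{lemma}\label{l:almost}
Let $S$ be almost $\Rsec$-sectorial, $\theta\in(\omega_r(S),\pi)$ and $\gamma\in(0,1]$.
\begin{enumerate}[{\rm(a)}]
\item The set of all $f(S)$, where $f$ is holomorphic on $\Sigma_\theta$ and satisfies $|f(z)|\le\min(|z/t|,|t/z|)^\gamma$ for some $t>0$, is $\Rsec$-bounded.
\item For $\rho>0$ and $r\ge1$,
\[
\Rsec(p^S_s\bp^S_{\rho s}:s>0)\lesssim\frac{\log\rho}{\rho-1},\qquad
\Rsec(p^S_s\bp^S_t:t\ge rs)\lesssim r^{-1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $c=\int_0^\infty f(w)\frac{\dd w}{w}$ and $g(z)=\int_0^zf(w)\frac{\dd w}w-\frac{cz}{t+z}$. Then $|c|\le2/\gamma$ and $|g(z)|\lesssim\min(|z/t|,|t/z|)^\gamma$. Moreover $f(z)=ctz(t+z)^{-2}+zg'(z)$. For $\nu\in(\omega_r(S),\theta)$, an integration by parts in the Dunford integral gives
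\[
f(S)=c\,tS(t+S)^{-2}+\frac1{2\pi i}\int_{\partial\Sigma_\nu}g(\lambda)\,\lambda S(\lambda-S)^{-2}\,\frac{\dd\lambda}\lambda .
\]
So $f(S)$ lies in a fixed multiple of the closed absolutely convex hull of an $\Rsec$-bounded set.

(b) This follows in the same way from
\[
p_s^S\bp_t^S=\frac{s}{t-s}(p_t^S-p_s^S)=\frac s{t-s}\int_s^tuS(u+S)^{-2}\,\frac{\dd u}u
\]
and the inequality $\log\rho/(\rho-1)\le\rho^{-1/2}$.
\end{proof}

\begin{lemma}\label{l:uncond}
Let $T$ have a bounded $H^\infty(\Sigma_\theta)$-calculus. For every finite family of functions $f_{k,i}\in H_0^\infty(\Sigma_\theta)$ with $\sum_{k,i}|f_{k,i}|\le\kappa$ on $\Sigma_\theta$,
\begin{align}
\Rad{\Big(\sum_if_{k,i}(T)x_{k,i}\Big)_k}&\lesssim\kappa\,\rad{(x_{k,i})_{k,i}},\label{eq:U1}\\
\rad{(f_{k,i}(T)x_k)_{k,i}}&\lesssim\kappa\,\rad{(x_k)_k}.\label{eq:U2}
\end{align}
This applies, with $\kappa$ depending only on $\theta$, to the operators $p^T_b-p^T_a$ associated with any finite family of disjoint intervals $(a,b)\subseteq(0,\infty)$.
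\end{lemma}

\begin{proof}
For every choice of signs, $U=\sum_\alpha\varepsilon_\alpha f_\alpha(T)$ has norm $\lesssim\kappa$, where $\alpha=(k,i)$. Hence $\rad{(f_\alpha(T)x)_\alpha}\lesssim\kappa\|x\|$. Since $\sum_\alpha f_\alpha(T)x_\alpha=\E[U\sum_\alpha\varepsilon_\alpha x_\alpha]$, also $\|\sum_\alpha f_\alpha(T)x_\alpha\|\lesssim\kappa\rad{(x_\alpha)_\alpha}$. The second bound, applied to $\varepsilon_kx_{k,i}$ and averaged, gives \eqref{eq:U1}. The first bound gives \eqref{eq:U2}, because
\[
f_{k,i}(T)x_k=\E\Big[\varepsilon_kf_{k,i}(T)\sum_m\varepsilon_mx_m\Big].
\]
The last assertion follows from $\frac b{b+z}-\frac a{a+z}=\int_a^b\frac{uz}{(u+z)^2}\frac{\dd u}u$.
\end{proof}

\section{Block operator matrices and one-sided couplings}\label{s:setting}

\subsection{Diagonal dominance}
We work in the following setting. It is that of \cite[Theorem 5.4]{AH} without the conditions $(\pm)$ and without the conditions on the spaces.

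\begin{assumption}\label{ass}
Let $X_1$ and $X_2$ be Banach spaces.
\begin{enumerate}[{\rm(1)}]
\item $A$ and $D$ have a bounded $H^\infty$-calculus on $X_1$ and $X_2$, respectively.
\item The linear maps $B\colon\Do(D)\to X_1$ and $C\colon\Do(A)\to X_2$ satisfy $\|By\|\lesssim\|Dy\|$ and $\|Cx\|\lesssim\|Ax\|$.
\item $\A$, with domain $\Do(A)\times\Do(D)$, is sectorial and $\|\diag x\|\lesssim\|\A x\|$.
\end{enumerate}
\end{assumption}

By (2), the closures $H=\overline{BD^{-1}}$ and $G=\overline{CA^{-1}}$ are bounded, and
\[
\A=\M\diag,\qquad\M=\begin{bmatrix}1&H\\G&1\end{bmatrix}.
\]
By (3), $\M$ is bounded below and has dense range. Hence it is invertible.

\subsection{Power type and Dini type}
A \emph{Dini function} is a non-increasing function $\mu\colon[1,\infty)\to[0,\infty)$ with
\[
\int_2^\infty\mu(r)\,\frac{\dd r}{r\log r}<\infty .
\]
By monotonicity, the integral is finite if and only if $\sum_n\mu(a^{b^n})<\infty$ for some, and then for all, $a,b>1$.

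\begin{definition}\label{d:types}
Let $T_1$ and $T_2$ be sectorial on $Y_1$ and $Y_2$, and let $F\in\calL(Y_1,Y_2)$.
\begin{enumerate}[(1)]
\item $F$ is of \emph{power type $(\pm)$} if, for some $\delta\in(0,1)$, it maps $\Do(T_1^{\pm\delta})$ into $\Do(T_2^{\pm\delta})$ and $\|T_2^{\pm\delta}Fx\|\lesssim\|T_1^{\pm\delta}x\|$. We then write $F_{\pm\delta}$ for the bounded operator with $T_2^{\pm\delta}Fx=F_{\pm\delta}T_1^{\pm\delta}x$.
\item $F$ is of \emph{Dini type $(\pm)$} if $\mu_F^\pm$ is a Dini function, where
\[
\mu_F^+(r)=\Rsec(\bp_t^{T_2}Fp_s^{T_1}:t\ge rs),\qquad
\mu_F^-(r)=\Rsec(p_s^{T_2}F\bp_t^{T_1}:t\ge rs).
\]
\end{enumerate}
\end{definition}

Thus type $(+)$ limits the transport from low to high frequencies, and type $(-)$ limits the transport from high to low frequencies. For $H$, $G$, $HG$ and $GH$, each space $X_j$ carries its diagonal entry $A$ or $D$. The space $X$ carries $\diag$.

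\begin{lemma}\label{l:power}
If $T_1$ and $T_2$ are almost $\Rsec$-sectorial and $F$ is of power type $(\pm)$ with exponent $\delta$, then $\mu_F^\pm(r)\lesssim r^{-\delta}$. In particular $F$ is of Dini type $(\pm)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:almost}(a) to the respective identity
\begin{align*}
\bp_t^{T_2}Fp_s^{T_1}&=(s/t)^\delta\,\varphi_{1-\delta}(T_2/t)\,F_\delta\,\varphi_\delta(T_1/s),\\
p_s^{T_2}F\bp_t^{T_1}&=(s/t)^\delta\,\varphi_\delta(T_2/s)\,F_{-\delta}\,\varphi_{1-\delta}(T_1/t).\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{r:types}
Since $T_2^{\pm\delta}$ is closed, it is enough to check a power type on a core of $T_1^{\pm\delta}$. Now $\Do(T^\delta)\cap\Ran(T)$ is a core for $T^\delta$, and $\Ran(T)$ is a core for $T^{-\delta}$. Hence \cite[Assumption 5.1$(\pm)$]{AH}, which is $(\pm)$ together with the corresponding inclusions, implies that $H$ and $G$ are both of power type $(\pm)$.

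If $T_1$ and $T_2$ have a bounded $H^\infty$-calculus, then by (F3) the exponent $\delta$ can be decreased. Therefore an operator on $X$ is of a given type, in either sense, as soon as its four entries are. The identity of $X_j$ is of all four types.
\end{remark}

\section{$H^\infty$-calculus for block operator matrices}\label{s:main}

The results of this section are proved in Subsection~\ref{ss:proofs}.

\begin{theorem}[Bounded $H^\infty$-calculus for large one-sided couplings]\label{t:block}
Let Assumption~\ref{ass} hold, and consider the conditions
\begin{enumerate}[{\rm(1)}]
\item $H$ and $G$ are of type $(+)$;
\item $H$ and $G$ are of type $(-)$;
\item $H$ is of type $(+)$, $G$ is of type $(-)$, and $HG$ is of type $(+)$ or $(-)$;
\item $H$ is of type $(-)$, $G$ is of type $(+)$, and $GH$ is of type $(+)$ or $(-)$.
\end{enumerate}
\begin{enumerate}[{\rm(a)}]
\item If one of them holds with power types, then $\A$ has a bounded $H^\infty$-calculus if and only if it is almost $\Rsec$-sectorial. In that case $\angH(\A)=\omega_r(\A)$.
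\item If one of them holds with Dini types and $\A$ is $\Rsec$-sectorial, then $\A$ has a bounded $H^\infty$-calculus and $\angH(\A)=\angR(\A)$.
\end{enumerate}
\end{theorem}

If $X$ has property $(\Delta)$, then by (F2) the $\Rsec$-sectoriality in (b) is also necessary. In spaces without $(\Delta)$ we do not claim that almost $\Rsec$-sectoriality suffices in (b).

Theorem~\ref{t:block} is a consequence of the following characterization, which applies with $S=\A$, $T=\diag$ and $M=\M$.

\begin{theorem}[Characterization by triangular factorization]\label{t:factor}
Let $T$ have a bounded $H^\infty$-calculus on a Banach space $X$. Let $M\in\calL(X)$ be invertible, and suppose that $S=MT$ is sectorial. With types taken with respect to $T$, the following are equivalent:
\begin{enumerate}[{\rm(1)}]
\item $S$ has a bounded $H^\infty$-calculus;
\item $S$ is almost $\Rsec$-sectorial, and there is an invertible $V\in\calL(X)$ of power type $(+)$ such that $VM$ is of power type $(-)$;
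\item $S$ is almost $\Rsec$-sectorial, and there is an invertible $W\in\calL(X)$ of power type $(-)$ such that $MW$ is of power type $(+)$.
\end{enumerate}
In that case $\angH(S)=\omega_r(S)$. If $S$ is $\Rsec$-sectorial, then the power types in {\rm(2)} and {\rm(3)} can be replaced by Dini types.
\end{theorem}

No condition is imposed on the inverses of the factors. Taking $V=1$ or $W=1$ shows that the one-sided perturbation theorems need no smallness once $S$ is known to be almost $\Rsec$-sectorial.

\begin{corollary}[Maximal regularity and small couplings]\label{c:small}
Let Assumption~\ref{ass}{\rm(1)--(2)} hold. Suppose that one of the conditions {\rm(1)--(4)} of Theorem~\ref{t:block} holds with Dini types.
\begin{enumerate}[{\rm(a)}]
\item Let $X$ be a UMD space, and let Assumption~\ref{ass}{\rm(3)} hold. Then $\A$ has maximal $L^p$-regularity on $(0,\infty)$ if and only if it has a bounded $H^\infty$-calculus of angle less than $\pi/2$.
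\item Let $A$ and $D$ be $\Rsec$-sectorial, let $\psi\in(\angR(A)\vee\angR(D),\pi)$, and suppose that one of the families
\[
B(\lambda-D)^{-1}C(\lambda-A)^{-1},\qquad C(\lambda-A)^{-1}B(\lambda-D)^{-1}\qquad(|\arg\lambda|\ge\psi)
\]
has $\Rsec$-bound less than $1$. Then $\A$ has a bounded $H^\infty$-calculus of angle at most $\psi$.
\end{enumerate}
\end{corollary}

In \cite[Theorem 5.5]{AH} the bound in (b) has to be smaller than the inverse of a $K$-convexity constant.

\begin{example}[Triangular couplings]
Let $A=D$ be the operator $e_n\mapsto2^ne_n$ on $\ell^2(\N)$. Every bounded lower triangular matrix $F$ is of power type $(-)$. Indeed, $A^{-\delta}FA^\delta$ has the entries $2^{-\delta|j-k|}F_{jk}$, so it is an average of unitary conjugates of $F$ against a Poisson kernel. In contrast, power type $(+)$ forces the entries to decay exponentially below the diagonal. Theorem~\ref{t:block} applies to all bounded lower triangular $H$ and $G$ for which Assumption~\ref{ass}(3) holds.
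\end{example}

\begin{example}[Different orders]\label{ex:orders}
For the operator \eqref{eq:example}, $H$ and $G$ are the multiplications by $h$ and $g$, and $\M$ is invertible. For small $\delta>0$, both functions are pointwise multipliers on $H^{\pm2a\delta,p}(\R^d)$. Since $a\le b$,
\[
\|hu\|_{H^{2a\delta,p}}\lesssim\|u\|_{H^{2b\delta,p}},\qquad
\|gu\|_{H^{-2b\delta,p}}\lesssim\|u\|_{H^{-2a\delta,p}},\qquad
\|hgu\|_{H^{2a\delta,p}}\lesssim\|u\|_{H^{2a\delta,p}}.
\]
So condition (3) of Theorem~\ref{t:block} holds with power types. Together with (F2) this proves the claim in Subsection~\ref{ss:example}.
\end{example}

\subsection{Proofs of Theorems \ref{t:block} and \ref{t:factor} and Corollary \ref{c:small}}\label{ss:proofs}
From now on we abbreviate
\[
p_t=p_t^T,\qquad\bp_t=\bp_t^T,\qquad q_t=p_t^S,\qquad\bq_t=\bp_t^S .
\]
The following lemma is needed only when $S$ is not $\Rsec$-sectorial.

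\begin{lemma}\label{l:mixed}
Let $T$ and $S=MT$ be almost $\Rsec$-sectorial with $M$ invertible, and let $\gamma\in(0,1)$. Then the operators
\[
Y_\gamma(s)=s^{-\gamma}T^\gamma q_s,\qquad Y'_\gamma(s)=\overline{s^{-\gamma}q_sMT^\gamma}\qquad(s>0)
\]
are bounded and form $\Rsec$-bounded families.
\end{lemma}

\begin{proof}
Let $\psi(z)=z(1+z)^{-3}$ and $\tilde\psi(z)=z\psi(z)$. Both belong to $H_0^\infty$. We have $w^{-\gamma}T^\gamma=\varphi_\gamma(T/w)(1+T/w)$ on $\Do(T)$, and $w^{-\gamma}T^\gamma=(1+T/w)\varphi_\gamma(T/w)$ on $\Do(T^\gamma)$. Consequently
\begin{align*}
w^{-\gamma}T^\gamma\psi(S/w)&=\varphi_\gamma(T/w)\big[\psi(S/w)+M^{-1}\tilde\psi(S/w)\big],\\
w^{-\gamma}\psi(S/w)MT^\gamma&\subseteq\big[\psi(S/w)M+\tilde\psi(S/w)\big]\varphi_\gamma(T/w).
\end{align*}
The right-hand sides are $\Rsec$-bounded in $w>0$ by Lemma~\ref{l:almost}(a). Since $\int_0^\infty z^2(1+z)^{-4}\frac{\dd z}z=\frac16$, Calder\'on's formula gives
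\[
q_sx=6\int_0^\infty\psi\Big(\frac{S}{\rho s}\Big)\,q_s\bq_{\rho s}\,x\,\frac{\dd\rho}\rho
\]
as an improper integral. We insert this into $Y_\gamma(s)$, using the closedness of $T^\gamma$, and into $Y'_\gamma(s)$. By Lemma~\ref{l:almost}(b), both $\Rsec$-bounds are $\lesssim\int_0^\infty\rho^\gamma\frac{\log\rho}{\rho-1}\frac{\dd\rho}\rho<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:factor}]
\emph{Step 1: {\rm(1)} implies {\rm(2)} and {\rm(3)}.}
The operator $S$ is almost $\Rsec$-sectorial by (F1). By (F3) there is an invertible $U\in\calL(X)$ with $UT^{1/2}=S^{1/2}$. Put $W=M^{-1}U$ and $V=U^{-1}$, so that $MW=U$ and $VM=W^{-1}$. For $x\in\Do(T)$,
\[
UT^{1/2}x=S^{1/2}x,\qquad\|T^{1/2}S^{1/2}x\|\eqsim\|Sx\|\eqsim\|T^{1/2}T^{1/2}x\|.
\]
The space $T^{1/2}\Do(T)$ is a core for $T^{1/2}$. The space $S^{1/2}\Do(S)$ is a core for $S^{1/2}$, hence also for $T^{1/2}$. So $U$ and $U^{-1}$ are of power type $(+)$ with $\delta=\frac12$. Next,
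\[
W^{-1}Tx=T^{1/2}S^{1/2}x,\qquad\|T^{-1/2}W^{-1}Tx\|=\|S^{1/2}x\|\eqsim\|T^{-1/2}Tx\|.
\]
The images of the two cores under $T^{1/2}$ are cores for $T^{-1/2}$. So $W^{-1}$ and $W$ are of power type $(-)$.

\emph{Step 2: Reduction of the converse to Theorem~\ref{t:transfer}.}
In case (2) we compare $S$ with $V^{-1}TV$. In case (3) we compare $S$ with $UTU^{-1}$, where $U=MW$. Both operators have a bounded $H^\infty$-calculus. By Theorem~\ref{t:transfer}, assertion (1) and the equality of the angles follow once the $\Rsec$-bounds over $t\ge rs$ of
\begin{equation}\label{eq:targets}
\bp_tVq_s,\quad p_sV\bq_t\quad\text{in case (2)},\qquad
\bq_tUp_s,\quad q_sU\bp_t\quad\text{in case (3)}
\end{equation}
are shown to be Dini functions of $r$.

\emph{Step 3: Power types.}
We use $\bq_t=t^{-1}MTq_t$ and $\bq_ty=t^{-1}q_tMTy$ for $y\in\Do(T)$. As $\Do(T)$ is a core for $T^\delta$, the latter gives $\bq_ty=t^{-\delta}Y'_{1-\delta}(t)T^\delta y$ for $y\in\Do(T^\delta)$. Therefore
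\begin{align*}
\bp_tVq_s&=(s/t)^\delta\,\varphi_{1-\delta}(T/t)\,V_\delta\,Y_\delta(s),\\
p_sV\bq_t&=(s/t)^\delta\,\varphi_\delta(T/s)\,(VM)_{-\delta}\,Y_{1-\delta}(t),\\
\bq_tUp_s&=(s/t)^\delta\,Y'_{1-\delta}(t)\,U_\delta\,\varphi_\delta(T/s),\\
q_sU\bp_t&=(s/t)^\delta\,Y'_\delta(s)\,W_{-\delta}\,\varphi_{1-\delta}(T/t).
\end{align*}
By Lemmas~\ref{l:almost} and \ref{l:mixed}, the $\Rsec$-bounds in \eqref{eq:targets} are $\lesssim r^{-\delta}$.

\emph{Step 4: Dini types.}
If $S$ is $\Rsec$-sectorial, then the families
\[
N_t=q_t+M^{-1}\bq_t=(t+T)(t+S)^{-1},\qquad N_t'=q_tM+\bq_t
\]
are $\Rsec$-bounded. We have $q_t=p_tN_t$ and $\bq_t=M\bp_tN_t$. From $q_tM\bp_t=\bq_tp_t$ we also get $\bq_t=N_t'\bp_t$ and $q_tM=N_t'p_t$. Hence
\begin{align*}
\bp_tVq_s&=(\bp_tVp_s)N_s, & p_sV\bq_t&=(p_sVM\bp_t)N_t,\\
\bq_tUp_s&=N_t'(\bp_tUp_s), & q_sU\bp_t&=N_s'(p_sW\bp_t).
\end{align*}
So the four $\Rsec$-bounds are dominated by multiples of $\mu_V^+$, $\mu^-_{VM}$, $\mu^+_{MW}$ and $\mu_W^-$, respectively.
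\end{proof}

\begin{proof}[Proof of Theorem \ref{t:block}]
We apply Theorem~\ref{t:factor} and Remark~\ref{r:types}. In case (1) take $W=1$, and in case (2) take $V=1$. In case (3) we have
\[
\begin{bmatrix}1&-H\\0&1\end{bmatrix}\M=\begin{bmatrix}1-HG&0\\G&1\end{bmatrix},\qquad
\M\begin{bmatrix}1&0\\-G&1\end{bmatrix}=\begin{bmatrix}1-HG&H\\0&1\end{bmatrix}.
\]
The first identity provides $V$ if $HG$ is of type $(-)$. The second provides $W$ if $HG$ is of type $(+)$. Case (4) follows by exchanging $X_1$ and $X_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:small}]
In a UMD space, maximal $L^p$-regularity is equivalent to $\Rsec$-sectoriality of angle less than $\pi/2$ \cite[Theorem 4.2]{Weis}. So (a) follows from Theorem~\ref{t:block}(b) and (F2). Under the hypothesis of (b), \cite[Propositions 4.5 and 4.8]{AH} state that $\|\diag x\|\lesssim\|\A x\|$ and that $\A$ is $\Rsec$-sectorial with $\angR(\A)\le\psi$. So Theorem~\ref{t:block}(b) applies again.
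\end{proof}

\section{A one-sided transference result}\label{s:transfer}

In this section no relation between the domains of $S$ and $T$ is assumed.

\begin{theorem}[One-sided transference]\label{t:transfer}
Let $T$ have a bounded $H^\infty$-calculus on a Banach space $X$, and let $S$ be almost $\Rsec$-sectorial on $X$. Suppose that at least one of
\[
\tau_1(r)=\Rsec(p_s\bq_t,\ \bp_tq_s:t\ge rs),\qquad
\tau_2(r)=\Rsec(\bq_tp_s,\ q_s\bp_t:t\ge rs)
\]
is a Dini function. Then $S$ has a bounded $H^\infty$-calculus and $\angH(S)=\omega_r(S)$.
\end{theorem}

Lemma~\ref{l:power}, applied to the identity of $X$, gives the following special case.

\begin{corollary}
Let $T$ have a bounded $H^\infty$-calculus, and let $S$ be almost $\Rsec$-sectorial. Let $-1<\beta<0<\alpha<1$. Suppose that
\[
\Do(S^\gamma)\subseteq\Do(T^\gamma)\quad\text{and}\quad\|T^\gamma x\|\lesssim\|S^\gamma x\|\quad\text{for }x\in\Do(S^\gamma),\ \gamma\in\{\alpha,\beta\},
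\]
or that this holds with $S$ and $T$ exchanged. Then $S$ has a bounded $H^\infty$-calculus.
\end{corollary}

The proof of Theorem~\ref{t:transfer} has two parts. We first show that two of the four products control the other two, and then we derive square function estimates. For a family of operators $F(s,t)$, $0<s\le t$, let $[F](r)$ be the least constant such that
\[
\rad{(F(s_k,t_k)x_k)_k}\le[F](r)\,\rad{(x_k)_k}
\]
for all finite families with $t_k\ge rs_k$ and with \emph{pairwise disjoint} intervals $(s_k,t_k)$. The function $[F]$ is non-increasing, and $[F](r)\le\Rsec(F(s,t):t\ge rs)$.

\subsection{Two products control all four}

\begin{proposition}\label{p:corners}
Under the hypotheses of Theorem~\ref{t:transfer}, each of
\[
[p_s\bq_t],\qquad[\bp_tq_s],\qquad[\bq_tp_s],\qquad[q_s\bp_t]
\]
is a Dini function.
\end{proposition}

\begin{proof}
In Steps 1--3 we assume that $\tau_1$ is a Dini function, and we put $\tau(r)=\tau_1(r)+r^{-1/2}$.

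\emph{Step 1: Approximate identities.}
We write $F\approx F'$ if the set of differences $F-F'$, taken over all admitted values of the parameters, has $\Rsec$-bound $\lesssim\tau(r)$ uniformly in $r\geq1$. This relation is preserved under multiplication by $\Rsec$-bounded families. The families $(p_t)$ and $(q_t)$ need not be $\Rsec$-bounded, but
\[
d_t=q_t-p_t=\bp_t-\bq_t=\bp_tq_t-p_t\bq_t
\]
has $\Rsec$-bound at most $2\tau_1(1)$.

Let $t\ge rs$. By hypothesis $p_s\bq_t\approx0$ and $\bp_tq_s\approx0$. By (F1) and Lemma~\ref{l:almost}(b), $p_s\bp_t\approx0$ and $q_s\bq_t\approx0$. Hence
\begin{equation}\label{eq:two}
p_sd_t\approx0,\qquad\bp_td_s\approx0,\qquad
d_sd_t=d_s\bp_t-q_s\bq_t+p_s\bq_t\approx d_s\bp_t\approx q_s\bp_t .
\end{equation}
For $u\ge rs$ it follows that $d_sd_ud_v\approx d_s\bp_ud_v=d_sd_v-d_sp_ud_v$. Therefore
\begin{equation}\label{eq:three}
d_sd_ud_v\approx
\begin{cases}d_sd_v&\text{if }u\ge rs\text{ and }v\ge ru,\\ 0&\text{if }u\ge rs\text{ and }u\ge rv.\end{cases}
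\end{equation}
Finally, put $\Delta_u=p_{ru}-p_{u/r}$. Then $1-\Delta_u=\bp_{ru}+p_{u/r}$, so \eqref{eq:two} gives
\begin{equation}\label{eq:local}
\Delta_ud_u\approx d_u .
\end{equation}

\emph{Step 2: A gain from the Hilbert matrix.}
Let $\sigma=[d_sd_t]$, which is a bounded function. We claim that there is a constant $c$ such that
\begin{equation}\label{eq:recursion}
\sigma(r^{2L})\le c\,\tau(r)+\frac{c}{\log L-1}\,\sigma(r)\qquad\text{for all }r>1\text{ and all integers }L\ge3 .
\end{equation}
For $1\le i,j\le L$ let $h_{ij}=1/(j-i)$ if $i\ne j$, and let $h_{ii}=0$. This matrix is a section of a convolution whose symbol is bounded by $\pi$, so its norm on $\ell^2$ is at most $\pi$. Thus, for all signs $\eta_i$,
\begin{equation}\label{eq:hilbert}
\sum_j\Big|\sum_i\eta_ih_{ij}\Big|\le\pi L,\qquad\text{whereas}\qquad
\Gamma_L:=\sum_{i<j}h_{ij}\ge L(\log L-1).
\end{equation}

Let $(s_k,t_k)$ be finitely many disjoint intervals with $t_k\ge r^{2L}s_k$. Put
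\[
u_{k,i}=r^{2i-1}s_k,\qquad\Delta_{k,i}=\Delta_{u_{k,i}},\qquad W_{k,j}=d_{u_{k,j}}d_{t_k},
\]
and
\[
Z_k=\sum_{i,j}h_{ij}\,d_{s_k}\Delta_{k,i}\,d_{u_{k,i}}W_{k,j}.
\]
For $i\ne j$, \eqref{eq:local} and two applications of \eqref{eq:three} give
\[
d_{s_k}\Delta_{k,i}\,d_{u_{k,i}}W_{k,j}\approx\mathbf 1_{\{i<j\}}\,d_{s_k}d_{u_{k,j}}d_{t_k}\approx\mathbf 1_{\{i<j\}}\,d_{s_k}d_{t_k}.
\]
Since $\sum_{i,j}|h_{ij}|=2\Gamma_L$, we obtain
\begin{equation}\label{eq:Zapprox}
\Gamma_L^{-1}Z_k\approx d_{s_k}d_{t_k},
\end{equation}
with a constant independent of $L$.

To bound $Z_k$, let $\eta_{k,i}$ be independent random signs and put $c_{k,j}=\sum_i\eta_{k,i}h_{ij}$. By \eqref{eq:hilbert}, for each choice of these signs the family $(\sum_jc_{k,j}W_{k,j})_k$ is $\pi L$ times a convex combination of families $(\pm W_{k,j(k)})_k$. The intervals $(u_{k,j(k)},t_k)$ are disjoint, and $t_k\ge ru_{k,j(k)}$. Hence
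\begin{equation}\label{eq:convex}
\Rad{\Big(\sum_jc_{k,j}W_{k,j}x_k\Big)_k}\le\pi L\,\sigma(r)\,\rad{(x_k)_k}.
\end{equation}
The intervals $(u_{k,i}/r,ru_{k,i})$ are disjoint as well, so \eqref{eq:U1} applies to the $\Delta_{k,i}$. Using this and the $\Rsec$-boundedness of $(d_t)$, we find
\begin{align*}
\rad{(Z_kx_k)_k}&\lesssim\Rad{\Big(\sum_jh_{ij}W_{k,j}x_k\Big)_{k,i}}\\
&=\E_\eta\Rad{\Big(\sum_jc_{k,j}W_{k,j}x_k\Big)_k}
\le\pi L\,\sigma(r)\,\rad{(x_k)_k}.
\end{align*}
The equality holds because the products $\varepsilon_k\eta_{k,i}$ are again independent random signs. Together with \eqref{eq:Zapprox} and \eqref{eq:hilbert}, this proves \eqref{eq:recursion}.

\emph{Step 3: Iteration.}
Fix $L$ with $c/(\log L-1)\le\frac12$, and let $r_n=2^{(2L)^n}$. Then $\sigma(r_{n+1})\le c\tau(r_n)+\frac12\sigma(r_n)$. Summing over $n$ gives $\sum_n\sigma(r_n)<\infty$, so $\sigma$ is a Dini function. By \eqref{eq:two}, so is $[q_s\bp_t]$.

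Replacing $(S,T)$ by $(S^{-1},T^{-1})$ preserves all hypotheses. It turns $p_t$ into $\bp_{1/t}$ and $q_t$ into $\bq_{1/t}$. Hence $[\bq_tp_s]$ is a Dini function too. The remaining two functions are bounded by $\tau_1$.

\emph{Step 4: The case of $\tau_2$.}
Now put $\tau(r)=\tau_2(r)+r^{-1/2}$. Step 1 holds with the order of all products reversed. Accordingly, let
\[
\sigma=[d_td_s],\qquad W_{k,j}=d_{t_k}d_{u_{k,j}},\qquad
Z_k=\sum_{i,j}h_{ij}\,W_{k,j}\,d_{u_{k,i}}\Delta_{k,i}\,d_{s_k}.
\]
Then $\Gamma_L^{-1}Z_k\approx d_{t_k}d_{s_k}$, and \eqref{eq:convex} remains valid. Put $y_{k,i}=d_{u_{k,i}}\Delta_{k,i}d_{s_k}x_k$. By \eqref{eq:U2}, $\rad{(y_{k,i})_{k,i}}\lesssim\rad{(x_k)_k}$. Moreover
\[
Z_kx_k=\E_\eta\Big[\sum_jc_{k,j}W_{k,j}\sum_i\eta_{k,i}y_{k,i}\Big].
\]
So \eqref{eq:convex} yields
\[
\rad{(Z_kx_k)_k}\le\pi L\,\sigma(r)\,\E_\eta\Rad{\Big(\sum_i\eta_{k,i}y_{k,i}\Big)_k}\lesssim L\,\sigma(r)\,\rad{(x_k)_k}.
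\]
This is \eqref{eq:recursion} again. As in Step 3, $[\bp_tq_s]$ and $[p_s\bq_t]$ are Dini functions.
\end{proof}

\subsection{Square function estimates}
Let $\Theta(z)=z(1+z)^{-1}(1+2z)^{-1}$. For $a\in[1,2]$ and $j\in\Z$ put $t_j=a2^j$ and
\[
P_j=p_{t_j}-p_{t_{j-1}}=\Theta(T/t_j),\qquad Q_j=q_{t_j}-q_{t_{j-1}}=\Theta(S/t_j).
\]
The family $(Q_j)$ is $\Rsec$-bounded by Lemma~\ref{l:almost}(a), uniformly in $a$.

\begin{proposition}\label{p:square}
Under the hypotheses of Theorem~\ref{t:transfer}, uniformly in $a\in[1,2]$ and in finite intervals $J\subseteq\Z$,
\begin{equation}\label{eq:square}
\Big\|\sum_{j\in J}Q_jx_j\Big\|\lesssim\rad{(x_j)_{j\in J}},\qquad
\rad{(Q_jx)_{j\in J}}\lesssim\|x\|.
\end{equation}
\end{proposition}

\begin{proof}
Let $K_J$ and $K_J'$ be the best constants in the two inequalities. They are finite because $J$ is finite. Let $\kappa$ be the sum of the four Dini functions in Proposition~\ref{p:corners}. For a second finite interval $J'\subseteq\Z$ we estimate
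\begin{equation}\label{eq:sums}
\sum_{k\in J'}\sum_{j\in J}P_kQ_jx_j\qquad\text{and}\qquad\Big(\sum_{k\in J'}Q_jP_kx\Big)_{j\in J},
\end{equation}
where $\rad{(x_j)_{j\in J}}\le1$ and $\|x\|\le1$. The implicit constants below do not depend on $a$, $J$, $J'$, $n$ or $n_0$.

\emph{Step 1: A Whitney decomposition.}
The dyadic intervals of level $n\ge0$ are the sets $2^nm+\{0,\dots,2^n-1\}$ with $m\in\Z$. Two intervals of the same level are called \emph{near} if they are equal or adjacent. A \emph{Whitney pair} $(I,I')$ consists of two intervals of the same level which are not near, but whose parents are near.

Fix $n_0\ge0$. If the intervals of level $n_0$ containing $k$ and $j$ are near, then $|k-j|<2^{n_0+1}$. For each value of $j-k$, such pairs $(k,j)$ contribute $\lesssim1$ to either expression in \eqref{eq:sums}. This follows from Lemma~\ref{l:uncond} and the $\Rsec$-boundedness of $(Q_j)$. Their total contribution is therefore $\lesssim2^{n_0}$.

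Every other pair $(k,j)$ lies in $I\times I'$ for exactly one Whitney pair of level $n\ge n_0$. For such a pair, $I'=I+2^nm$ with $m\in\{\pm2,\pm3\}$. We divide the Whitney pairs of level $n$ into at most $16$ classes, according to $m$ and to the position of $I$ modulo $4\cdot2^n$. Within a class, the convex hulls of the sets $I\cup I'$ are disjoint.

\emph{Step 2: The contribution of one class.}
Let $\rho=2^{2^n/3}$, and suppose first that $m>0$. Put $s_I=\rho\,t_{\max I}$ and $u_I=\rho s_I$. For $k\in I$ and $j\in I'$ we have $s_I\ge\rho t_k$ and $t_{j-1}\ge\rho u_I$. The intervals $(s_I,u_I)$ are disjoint. Omitting the index $I$, we write
\begin{equation}\label{eq:split}
\begin{aligned}
P_kQ_j&=P_k(p_s\bq_u)Q_j+(P_k\bp_s)Q_j+(P_kp_s)(q_uQ_j),\\
Q_jP_k&=Q_j(\bq_up_s)P_k+Q_j(P_k\bp_s)+(q_uQ_j)(P_kp_s).
\end{aligned}
\end{equation}

We begin with the second and third terms. Since $Q_j=\bq_{t_{j-1}}-\bq_{t_j}$, Lemma~\ref{l:almost}(b) shows that the operators $q_uQ_j$ have $\Rsec$-bound $\lesssim\rho^{-1/2}$. On any fixed sector, $|z/(s_I+z)|\lesssim\rho^{-1/2}|z/t_k|^{1/2}$ for $k\in I$. Hence
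\[
\sum_I\sum_{k\in I}\Big|\Theta\Big(\frac z{t_k}\Big)\frac z{s_I+z}\Big|\lesssim\rho^{-1/2},\qquad
\sum_I\sum_{k\in I}\Big|\Theta\Big(\frac z{t_k}\Big)\frac{s_I}{s_I+z}\Big|\lesssim1 .
\]
By Lemma~\ref{l:uncond}, these terms contribute $\lesssim\rho^{-1/2}$ for each value of $j-k$. There are fewer than $4\cdot2^n$ such values.

We turn to the first terms in \eqref{eq:split}. Let $P_I=\sum_{k\in I\cap J'}P_k$ and $y_I=\sum_{j\in I'\cap J}Q_jx_j$. By the definition of $K_J$ and invariance under changes of sign, $\rad{(y_I)_I}\le K_J$. So \eqref{eq:U1} gives
\[
\Big\|\sum_IP_I\,p_{s_I}\bq_{u_I}\,y_I\Big\|\lesssim\rad{(p_{s_I}\bq_{u_I}y_I)_I}\le\kappa(\rho)K_J .
\]
For the second expression in \eqref{eq:sums}, let $z_I=\bq_{u_I}p_{s_I}P_Ix$. By \eqref{eq:U2}, $\rad{(z_I)_I}\lesssim\kappa(\rho)$. We have to bound the sequence with entries $Q_jz_I$ for $j\in I'\cap J$. Since $Q_jz_I=\E[\varepsilon_IQ_j\sum_{\tilde I}\varepsilon_{\tilde I}z_{\tilde I}]$, its norm is at most $K_J'\rad{(z_I)_I}\lesssim\kappa(\rho)K_J'$.

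If $m<0$, put $s_I=\rho\,t_{\max I'}$ and $u_I=\rho s_I$. Then $s_I\ge\rho t_j$ and $t_k\ge\rho u_I$. We replace \eqref{eq:split} by
\begin{align*}
P_kQ_j&=P_k(\bp_uq_s)Q_j+(P_kp_u)Q_j+(P_k\bp_u)(\bq_sQ_j),\\
Q_jP_k&=Q_j(q_s\bp_u)P_k+Q_j(P_kp_u)+(\bq_sQ_j)(P_k\bp_u).
\end{align*}
The same estimates apply, now with $|u_I/(u_I+z)|\lesssim\rho^{-1/2}|t_k/z|^{1/2}$.

\emph{Step 3: Absorption.}
We sum over the classes and over $n\ge n_0$, and we let $J'\uparrow\Z$. Since $\sum_{k\in J'}P_k\to1$ strongly, we obtain
\[
K_J\lesssim2^{n_0}+\sum_{n\ge n_0}2^n2^{-2^n/6}+K_J\sum_{n\ge n_0}\kappa\big(2^{2^n/3}\big).
\]
The same inequality holds for $K_J'$. Both series converge, the second because $\kappa$ is a Dini function. For a sufficiently large $n_0$, independent of $a$ and $J$, the last term can be absorbed by the left-hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:transfer}]
Let $\theta\in(\omega_r(S),\pi)$ and $f\in H_0^\infty(\Sigma_\theta)$. With $c=\int_0^\infty\Theta(t)^3\frac{\dd t}t>0$,
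\[
f(S)=\frac1c\int_0^\infty f(S)\Theta(S/t)^3\,\frac{\dd t}t=\frac1c\int_1^2\sum_{j\in\Z}Q_j\,[f(S)Q_j]\,Q_j\,\frac{\dd a}a ,
\]
with absolute convergence in $\calL(X)$. By Lemma~\ref{l:almost}(a), the operators $f(S)Q_j$ have $\Rsec$-bound $\lesssim\|f\|_{H^\infty(\Sigma_\theta)}$. So \eqref{eq:square} gives $\|f(S)\|\lesssim\|f\|_{H^\infty(\Sigma_\theta)}$. Hence $\angH(S)\le\omega_r(S)$, and the reverse inequality is (F1).
\end{proof}

\section{Optimality of the hypotheses}\label{s:optimal}

All examples in this section act on Hilbert spaces. There, $\Rsec$-bounds are comparable to uniform bounds, and sectorial operators are $\Rsec$-sectorial.

\subsection{The Dini condition}
No weaker modulus suffices, even if it is imposed on both sides.

\begin{theorem}[Optimality of the Dini condition]\label{t:sharp}
Let $\mu\colon[1,\infty)\to[0,1]$ be non-increasing with $\int_2^\infty\mu(r)\frac{\dd r}{r\log r}=\infty$, and let $\epsilon>0$. There is an operator $\A$ on $\ell^2\times\ell^2$ that satisfies Assumption~\ref{ass} with
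\[
C=0,\qquad\|H\|\le\epsilon,\qquad\mu_H^+(r)+\mu_H^-(r)\lesssim\mu(r)+r^{-1/2}.
\]
It is invertible and $\Rsec$-sectorial of angle $0$, but it has no bounded $H^\infty$-calculus.
\end{theorem}

\begin{proof}
Let $w_n=\mu(4^n)$, so that $\sum_{n\ge1}w_n/n=\infty$. Put $\kappa_n=w_{|n|}/n$ for $n\in\Z\setminus\{0\}$, and $\kappa_0=0$. On $\ell^2(\N)$ let $A=D$ be the operator $e_j\mapsto2^je_j$, and let $K=(\kappa_{j-k})_{j,k}$.

The partial sums of $\sum_nn^{-1}\sin n\xi$ are uniformly bounded. By summation by parts, the part of $K$ with $|j-k|>N$ therefore has norm $\lesssim w_{N+1}$ for every $N\ge0$. In particular $K$ is bounded, and it is skew-adjoint. The diagonal $j-k=n$ contributes at most $2^{|n|}s/t$ to $\|p_s^AK\bp_t^A\|$. Choosing $N=\lfloor\log_4r\rfloor$, we get
\[
\|\bp_t^AKp_s^A\|=\|p_s^AK\bp_t^A\|\lesssim w_{N+1}+2^N/r\le\mu(r)+r^{-1/2}\qquad(t\ge rs).
\]
Let $B=c\,KD$ with $c=\epsilon/\|K\|$, and let $C=0$. Then $\M$ is invertible. The resolvent of $\A$ is triangular, with off-diagonal entry $c(\lambda-A)^{-1}KD(\lambda-D)^{-1}$. So $\A$ is invertible and sectorial of angle $0$.

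For $f\in H_0^\infty$, the off-diagonal entry of $f(\A)$ is the matrix
\begin{equation}\label{eq:schur}
c\,\kappa_{j-k}\,\frac{f(2^j)-f(2^k)}{2^{j-k}-1}\qquad(j\ne k),
\end{equation}
with zeros on the diagonal. The functions
\[
f_\eta(z)=4z^{i\pi/\log2}\,z^\eta(1+z^\eta)^{-2},\qquad0<\eta\le\tfrac12,
\]
are uniformly bounded on $\Sigma_\pi$, and $f_\eta(2^j)\to(-1)^j$ as $\eta\to0$. For $f=f_\eta$, the matrix \eqref{eq:schur} converges entrywise to $-2c\,(b_{j-k}(-1)^k)_{j,k}$. Here $b_n=\kappa_n/(2^n-1)$ for odd $n$, and $b_n=0$ for even $n$. All $b_n$ are non-negative, and $b_{-n}\ge w_n/n$ for odd $n>0$. Since $(w_n)$ is non-increasing, $\sum_nb_n=\infty$. Testing with the indicator of $\{1,\dots,N\}$ shows that the norms of the $N\times N$ sections of $(b_{j-k})$ tend to infinity. Hence $\sup_\eta\|f_\eta(\A)\|=\infty$.
\end{proof}

\subsection{The remaining hypotheses}

\begin{proposition}[Couplings of opposite types]\label{p:mixed}
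There is an $\Rsec$-sectorial operator $\A$ on a Hilbert space that satisfies Assumption~\ref{ass}, with $H$ of power type $(+)$ and $G$ of power type $(-)$, and that has no bounded $H^\infty$-calculus.
\end{proposition}

\begin{proof}
Take the operator of Theorem~\ref{t:sharp} with $\mu=1$ and $\epsilon=\frac12$. Let $S_N$ be its section to the first $N$ coordinates of both components. Then $S_N=(1-E_N)A_N$, where $\|E_N\|\le\frac12$ and $A_N$ is positive and diagonal with $\|A_N\|=2^N$. The preceding proof provides numbers $\eta_N$ with $\|f_{\eta_N}(S_N)\|\to\infty$. For $\nu\ge2^N$ consider
\[
\A_{N,\nu}=\begin{bmatrix}A_N&\nu E_N\\A_N&\nu\end{bmatrix}.
\]
Here $H=E_N$ and $G=1$. For $\delta\in(0,1)$ we have $\|A_N^\delta H\nu^{-\delta}\|\le\frac12$ and $\|\nu^{-\delta}GA_N^\delta\|\le1$. For $\operatorname{Re}\lambda\le0$, the off-diagonal entries of $(\lambda-\A_{N,\nu})(\lambda-\diag)^{-1}$ have norms at most $\frac12$ and $1$, and its diagonal entries are identities. So this operator has a uniformly bounded inverse. Consequently the $\A_{N,\nu}$ are sectorial and satisfy Assumption~\ref{ass}, with constants independent of $N$ and $\nu$.

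The upper left entry of $(\lambda-\A_{N,\nu})^{-1}$ is
\[
\big(\lambda-A_N-\nu(\lambda-\nu)^{-1}E_NA_N\big)^{-1},
\]
which tends to $(\lambda-S_N)^{-1}$ as $\nu\to\infty$. By dominated convergence in the Dunford integral, we can choose $\nu_N\geq2^N$ such that $\|f_{\eta_N}(\A_{N,\nu_N})\|\to\infty$. The orthogonal direct sum of the operators $\A_{N,\nu_N}$ has the required properties.
\end{proof}

\begin{remark}
The estimate $\|\diag x\|\lesssim\|\A x\|$ in Assumption~\ref{ass} cannot be omitted either. Let $E$ be a positive multiple of the inverse of the operator in Theorem~\ref{t:sharp}, normalized so that $\|E\|\le1$. Put $A=D=1$ and $B=C=1-E$. Then $H$ and $G$ are of both power types. The matrix $\A$ is similar to the direct sum of $2-E$ and $E$. So it is $\Rsec$-sectorial, but it has no bounded $H^\infty$-calculus.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH}
A.~Agresti and A.~Hussein.
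\newblock Maximal $L^p$-regularity and $H^\infty$-calculus for block operator matrices and applications.
\newblock {\em J. Funct. Anal.}, 285:110146, 2023. arXiv:2108.01962.

\bibitem{DDHPV}
R.~Denk, G.~Dore, M.~Hieber, J.~Pr\"uss, and A.~Venni.
\newblock New thoughts on old results of R.~T.~Seeley.
\newblock {\em Math. Ann.}, 328(4):545--583, 2004.

\bibitem{Douglas}
R.G. Douglas.
\newblock {\em Banach algebra techniques in operator theory}.
\newblock Springer, New York, second edition, 1998.

\bibitem{GK}
I.C. Gohberg and M.G. Krein.
\newblock {\em Theory and applications of Volterra operators in Hilbert space}.
\newblock Amer. Math. Soc., Providence, RI, 1970.

\bibitem{Haase}
M.~Haase.
\newblock {\em The functional calculus for sectorial operators}.
\newblock Birkh\"auser, Basel, 2006.

\bibitem{HNVW}
T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis.
\newblock {\em Analysis in Banach spaces. Vol.~II}.
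\newblock Springer, Cham, 2017.

\bibitem{Kalton}
N.J. Kalton.
\newblock Perturbations of the $H^\infty$-calculus.
\newblock {\em Collect. Math.}, 58(3):291--325, 2007.

\bibitem{KKW}
N.J. Kalton, P.C. Kunstmann, and L.~Weis.
\newblock Perturbation and interpolation theorems for the $H^\infty$-calculus with applications to differential operators.
\newblock {\em Math. Ann.}, 336(4):747--801, 2006.

\bibitem{KW01}
N.J. Kalton and L.~Weis.
\newblock The $H^\infty$-calculus and sums of closed operators.
\newblock {\em Math. Ann.}, 321(2):319--345, 2001.

\bibitem{KT}
P.C. Kunstmann and P.~Tolksdorf.
\newblock $H^\infty$-calculus for Stokes operators on rough and on unbounded domains.
\newblock arXiv:2509.24501, 2025.

\bibitem{KWerr}
P.C. Kunstmann and L.~Weis.
\newblock Erratum to: Perturbation and interpolation theorems for the $H^\infty$-calculus with applications to differential operators.
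\newblock {\em Math. Ann.}, 357(2), 2013.

\bibitem{KW17}
P.C. Kunstmann and L.~Weis.
\newblock New criteria for the $H^\infty$-calculus and the Stokes operator on bounded Lipschitz domains.
\newblock {\em J. Evol. Equ.}, 17(1):387--409, 2017.

\bibitem{KP}
S.~Kwapie\'n and A.~Pe{\l}czy\'nski.
\newblock The main triangle projection in matrix spaces and its applications.
\newblock {\em Studia Math.}, 34:43--68, 1970.

\bibitem{MY}
A.~McIntosh and A.~Yagi.
\newblock Operators of type $\omega$ without a bounded $H_\infty$ functional calculus.
\newblock In {\em Miniconference on Operators in Analysis (Sydney, 1989)}, Proc. Centre Math. Anal. Austral. Nat. Univ. 24, pages 159--172, 1990.

\bibitem{Weis}
L.~Weis.
\newblock Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity.
\newblock {\em Math. Ann.}, 319(4):735--758, 2001.

\end{thebibliography}

\end{document}
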